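\documentclass[a4paper,english]{article}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Random-field Solutions to Second-order Hyperbolic Stochastic Partial Differential Equations without Fourier Integral Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\e}{\mathrm{e}}
\newcommand*{\ii}{\mathrm{i}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\caC}{\mathcal{C}}
\newcommand*{\caF}{\mathcal{F}}
\newcommand*{\caM}{\mathcal{M}}
\newcommand*{\caP}{\mathcal{P}}
\newcommand*{\caS}{\mathcal{S}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Rd}{{\mathbb{R}^d}}
\newcommand*{\E}{\mathbb{E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
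\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ascanelli and S\"u\ss{} on the existence of random-field solutions to linear, second-order, strictly hyperbolic stochastic partial differential equations with variable coefficients. The theorem is obtained at full strength: the dimension is arbitrary, the principal coefficients are only $\caC^1$ in time, and the remaining ones are only continuous in time. We do not construct a parametrix. The decay of the Fourier transform of the fundamental solution follows from the energy estimate, the method of characteristics and Gronwall's lemma.
\end{abstract}

{\bf 2020 Mathematics Subject Classification:} Primary: 35L10, 60H15; Secondary: 35A08, 35B45

\bigskip

{\bf Keywords:} stochastic wave equation, random-field solution, variable coefficients, fundamental solution, geometric optics

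\section{Introduction}
This article is concerned with the linear stochastic partial differential equation (SPDE)
\begin{equation}\label{eq:SPDE}
  Lu(t,x)=\gamma(t,x)+\sigma(t,x)\dot F(t,x),\qquad u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{equation}
on $[0,T]\times\Rd$. Here $\dot F$ is a Gaussian noise, white in time and homogeneous in space, and
\begin{equation}\label{eq:L}
  L=\partial_t^2-\sum_{j,k=1}^d a_{j,k}(t,x)\partial_{x_j}\partial_{x_k}-\sum_{j=1}^d b_j(t,x)\partial_{x_j}-c(t,x).
\end{equation}
The coefficients are real, the matrix $a=(a_{j,k})$ is symmetric without loss of generality, and for some $a_0>0$
\begin{equation}\label{eq:hyp}
\begin{gathered}
  a_{j,k}\in\caC^1([0,T];\caC_b^\infty(\Rd)),\qquad b_j,c\in\caC([0,T];\caC_b^\infty(\Rd)),\\
  a(t,x)\xi\cdot\xi\geq a_0|\xi|^2\quad\text{for all }t,x,\xi.
\end{gathered}
\end{equation}
Let $\Lambda$ be the fundamental solution of $L$, let $I_0$ solve $LI_0=0$ with data $u_0,u_1$, and let $M$ be the martingale measure of the noise. Equation \eqref{eq:SPDE} is said to have a \emph{random-field solution} if
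\begin{align}\label{eq:mild}
  u(t,x)=I_0(t,x)&+\int_0^t\int_\Rd\Lambda(t,s,x,y)\sigma(s,y)M(ds,dy)\notag\\
  &+\int_0^t\int_\Rd\Lambda(t,s,x,y)\gamma(s,y)\,dy\,ds
\end{align}
defines a random variable at every point $(t,x)$.

This notion goes back to Walsh \cite{walsh}. For the wave equation with constant coefficients it was developed in \cite{dalang,conusdalang}, under Dalang's condition
\begin{equation}\label{eq:dalang}
  \int_\Rd\frac{\mu(d\xi)}{1+|\xi|^2}<\infty
\end{equation}
on the spectral measure $\mu$ of the noise. The main theorem of Ascanelli and S\"u\ss{} \cite[Section 3.3]{AS} gives a random-field solution, up to some time $\bar T>0$, for every operator satisfying \eqref{eq:hyp}. Their method was later adapted to weakly hyperbolic operators with polynomially growing coefficients \cite{ACS,AAC}. For function-valued solutions we refer to \cite{peszat,ACS2}.

The difficulty of the theorem lies in the estimate
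\begin{equation}\label{eq:key}
  |\caF\Lambda(t,s,x)(\xi)|\leq C_0\langle\xi\rangle^{-1},
\end{equation}
where the Fourier transform is taken in $y$. In \cite{AS} the equation is turned into a first-order system and diagonalized by pseudo-differential calculus. Its fundamental solution is then expanded in a series of products of Fourier integral operators. This series is handled with the theory of products of arbitrarily many such operators \cite{kumanogo,taniguchi}. The subsequent works on random-field solutions that we know of use the same machinery.

Our proof of \eqref{eq:key} uses none of it. We test $\Lambda$ against a whole family of oscillating functions $\e^{\ii\lambda\phi}g$, with $\lambda=|\xi|$. The phases $\phi$ are obtained by carrying a linear function along rays that may reverse their direction any number of times. Let $N_k(\theta)$ be the supremum of these pairings at time $\theta$, for $g$ in the unit ball of $\caC^k_b$. One application of Duhamel's formula to a difference of two travelling waves gives
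\[ N_k(\theta)\leq\frac C\lambda\big(1+\sup N_{k-2}\big)+C\int_\theta^tN_k(\tau)\,d\tau . \]
By Gronwall's lemma, two more derivatives of $g$ gain one power of $\lambda$. After $d+1$ repetitions, the crude bound $N_d\leq C\lambda^d$ has become \eqref{eq:key}. The only result on hyperbolic equations that we quote is their well-posedness in Sobolev spaces, which supplies the crude bound.

Several ingredients have well-known origins. The combination of oscillating approximate solutions with energy estimates is due to Lax \cite{lax}. His expansion differentiates the coefficients repeatedly in time, so it is not available under \eqref{eq:hyp}; see Remark \ref{rem:signs}. Broken rays underlie the multi-phase functions of Kumano-go, Taniguchi and Tozaki \cite{KTT}. Correcting a leading-order approximation through a Volterra equation is Levi's method, used for hyperbolic problems in \cite{kumanogo,smith}. The simplification here comes from taking a supremum over all broken rays, which replaces the operator series by one scalar inequality.

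The article has two further sections. In Section \ref{sec:stochastics} we recall the conditions (A1)--(A5) of \cite{AS}. We show that \eqref{eq:key} and continuity of $\caF\Lambda$ imply the first four of them, and also the existence of the integrals in \eqref{eq:mild}. Section \ref{sec:tools} collects the classical tools, and Section \ref{sec:decay} proves \eqref{eq:key}. The theorem itself is stated and proved in Section \ref{sec:main}, which ends with the example of the wave equation. The higher-order and weakly hyperbolic extensions in \cite{AS} are not considered here.

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\caF g(\xi)=\int\e^{-\ii y\cdot\xi}g(y)\,dy$. The space $\caC_b^\infty$ consists of the smooth functions for which all the norms $|g|_k:=\max_{|\alpha|\leq k}\sup|\partial^\alpha g|$ are finite. As usual, $\caC_0^\infty$, $\caS$ and $H^\rho$ denote the test functions, the Schwartz functions and the Sobolev spaces. Further, $\caM_b$ is the space of complex measures $\nu$ with finite total variation $|\nu|$. Of the space $\caS'_r$ of rapidly decreasing distributions we only need that it contains those with compact support. The constant $C$ may differ between occurrences.

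\section{Stochastic integration of spatially non-homogeneous kernels}\label{sec:stochastics}
Let $\Gamma$ be a nonnegative, nonnegative definite, tempered measure on $\Rd$. Its spectral measure $\mu$, defined by $\caF\mu=\Gamma$, is nonnegative, symmetric and tempered. The noise is the centered Gaussian process indexed by real $\varphi\in\caC_0^\infty(\R_+\times\Rd)$ with
\[ \E[F(\varphi_1)F(\varphi_2)]=\int_0^\infty\int_\Rd\caF\varphi_1(s)(\xi)\,\overline{\caF\varphi_2(s)(\xi)}\,\mu(d\xi)\,ds. \]
The integrands for the associated martingale measure $M$ form the space $\caP_0$ of \cite{dalang}, which is the completion of the simple processes with respect to
\[ \|g\|_0^2=\E\int_0^T\int_\Rd|\caF g(s)(\xi)|^2\mu(d\xi)\,ds . \]
This space contains the test functions, and the stochastic integral maps it isometrically into $L^2(\Omega)$.

Put $\nu_s:=\caF\sigma(s)$ and $\chi_s:=\caF\gamma(s)$. The real functions $\sigma$ and $\gamma$ are assumed to satisfy
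\begin{equation}\label{eq:data}
  \sigma,\gamma\in L^2([0,T];\caC_b(\Rd)),\qquad \nu,\chi\in L^2([0,T];\caM_b(\Rd)).
\end{equation}
Since $\Lambda(t,s,x)$ is a distribution in $y$, its product with $\sigma(s)$ is understood, as in \cite{AS}, through the formula
\begin{equation}\label{eq:product}
  \caF\big(\Lambda(t,s,x)\sigma(s)\big)(\xi)=(2\pi)^{-d}\int_\Rd\caF\Lambda(t,s,x)(\xi-\eta)\,\nu_s(d\eta).
\end{equation}
The same applies to $\gamma$, and the $dy$-integral in \eqref{eq:mild} means $\caF(\Lambda(t,s,x)\gamma(s))(0)$. We always set $\Lambda(t,s,x)=0$ for $s\geq t$.

The theorem in \cite{AS} also asserts that the following conditions hold, so we shall verify them as well.

\begin{assumption}\label{ass}
Each $\Lambda(t,s,x)$ lies in $\caS'_r(\Rd)$, and $\caF\Lambda(t,s,x)(\xi)$ is jointly measurable. For every $(t,x)\in[0,T]\times\Rd$, with the abbreviation $G_s:=\caF\Lambda(t,s,x)$,
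\begin{enumerate}[label={\upshape\bfseries(A\arabic*)},leftmargin=3.5em]
\item $\displaystyle\int_0^T\Big(\sup_{\eta\in\Rd}\int_\Rd|G_s(\xi+\eta)|^2\mu(d\xi)\Big)|\nu_s|^2ds<\infty$;
\item $\displaystyle\lim_{h\downarrow0}\int_0^T\Big(\sup_{\eta\in\Rd}\int_\Rd\sup_{s<s'<s+h}|(G_s-G_{s'})(\xi+\eta)|^2\mu(d\xi)\Big)|\nu_s|^2ds=0$;
\item {\upshape(A1)} holds with $(\mu,\nu)$ replaced by $(\delta_0,\chi)$;
\item {\upshape(A2)} holds with $(\mu,\nu)$ replaced by $(\delta_0,\chi)$;
\item $I_0(t,x)$ is finite.
\end{enumerate}
\end{assumption}

The suprema over $\eta$ are controlled by the positivity of $\Gamma$. This observation is not new; compare \cite{peszat,balansong}.

\begin{lemma}\label{lem:shift}
Under \eqref{eq:dalang}, for all $R\geq1$ and $\eta\in\Rd$,
\[ \int_\Rd\frac{\mu(d\xi)}{R^2+|\xi+\eta|^2}\leq\int_\Rd\frac{\mu(d\xi)}{R^2+|\xi|^2}=:K(R), \]
and $K(R)\to0$ as $R\to\infty$.
\end{lemma}
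\begin{proof}
For $\tau>0$ let $g_\tau$ be the positive Gaussian with $\caF g_\tau(\xi)=\e^{-\tau|\xi|^2}$. Then
\[ \int\e^{-\tau|\xi+\eta|^2}\mu(d\xi)=\int\e^{-\ii y\cdot\eta}g_\tau(y)\,\Gamma(dy)\leq\int g_\tau(y)\,\Gamma(dy)=\int\e^{-\tau|\xi|^2}\mu(d\xi). \]
Multiply by $\e^{-\tau R^2}$ and integrate over $\tau>0$. The limit follows by dominated convergence.
\end{proof}

\begin{theorem}\label{thm:integration}
Assume \eqref{eq:dalang} and \eqref{eq:data}. Let $\Lambda(t,s,x)$, for $t\leq T$, be real distributions with compact support, such that $\caF\Lambda(t,s,x)(\xi)$ is jointly continuous and satisfies \eqref{eq:key}. Then {\upshape(A1)--(A4)} hold. Moreover, both integrals in \eqref{eq:mild} exist and are bounded in $L^2(\Omega)$ uniformly in $(t,x)$.
\end{theorem}
\begin{proof}
Fix $(t,x)$ and put $B:=C_0^2\int_0^T|\nu_s|^2ds$. By Lemma \ref{lem:shift}, the integral in (A1) is at most $BK(1)$. Next, for each $R\geq1$ there is $h_R>0$ such that
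\[ |G_s(\zeta)-G_{s'}(\zeta)|^2\leq\frac{8C_0^2}{R^2+|\zeta|^2}\qquad\text{for all }\zeta\in\Rd,\ |s-s'|\leq h_R. \]
This follows from \eqref{eq:key} for $|\zeta|\geq R$, and from uniform continuity for $|\zeta|\leq R$. For $h\leq h_R$ the integral in (A2) is therefore at most $8BK(R)$, and letting $R\to\infty$ proves (A2). The conclusion of Lemma \ref{lem:shift} is trivially true for $\delta_0$, so (A3) and (A4) follow in the same way.

The pathwise integral converges absolutely, since its integrand in $s$ is bounded by $C_0|\chi_s|$. For the stochastic integral, \eqref{eq:product} and Minkowski's inequality give
\[ \|\Lambda\sigma\|_0^2\leq\int_0^t\Big(\sup_{\eta\in\Rd}\int_\Rd|G_s(\xi-\eta)|^2\mu(d\xi)\Big)|\nu_s|^2ds\leq BK(1). \]
It remains to see that $\Lambda\sigma\in\caP_0$, for which we use the density argument for Wiener integrals from \cite{jolis,BGP}. The products $\alpha(s)\beta(\xi)$ with $\alpha\in\caC_0^\infty((0,t))$ and $\beta\in\caS$ span a dense subspace of $L^2((0,t)\times\Rd,ds\otimes\mu)$. As $\mu$ is tempered, convergence in $\caS$ implies convergence in $L^2(\mu)$. We may thus restrict $\beta$ to $\caF\caC_0^\infty$, which is dense in $\caS$. Hence $\|\Lambda\sigma-\varphi_n\|_0\to0$ for some test functions $\varphi_n$. These can be replaced by their real parts, because $\Lambda\sigma$ is real and $\mu$ is symmetric. So $\Lambda\sigma\in\caP_0$, and its integral has second moment at most $BK(1)$.
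\end{proof}

\section{Application to second-order hyperbolic SPDEs}
From now on $L$ is the operator \eqref{eq:L}, and \eqref{eq:hyp} is in force.

\subsection{Energy estimates and characteristics}\label{sec:tools}
We start from the classical well-posedness theorem. See \cite[Chapter 6]{mizohata}, or the Lipschitz case of \cite[Theorem 3.1]{CL}, whose hypotheses cover \eqref{eq:hyp} as it stands.

\begin{proposition}\label{prop:energy}
Let $\rho\in\R$, $0\leq s<T$, $u_0\in H^\rho$, $u_1\in H^{\rho-1}$ and $f\in\caC([s,T];H^{\rho-1})$. The problem $Lu=f$, $u(s)=u_0$, $\partial_tu(s)=u_1$ has a unique solution in $\caC([s,T];H^\rho)\cap\caC^1([s,T];H^{\rho-1})$. With $C$ depending only on $L$, $T$ and $\rho$,
\[ \|u(t)\|_{H^\rho}^2+\|\partial_tu(t)\|_{H^{\rho-1}}^2\leq C\Big(\|u_0\|_{H^\rho}^2+\|u_1\|_{H^{\rho-1}}^2+\int_s^t\|f(\tau)\|_{H^{\rho-1}}^2d\tau\Big). \]
\end{proposition}

Except for the term $I_0$, we only need positive integers $\rho$. For these the estimate comes from differentiating the equation in $x$ and integrating by parts.

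For $g\in\caC_0^\infty$ let $u(t)=S(t,s)g$ solve $Lu=0$ with data $(0,g)$ at time $s$. The \emph{fundamental solution} is the kernel of $S$, that is, the real distribution
\[ \langle\Lambda(t,s,x),g\rangle:=(S(t,s)g)(x). \]
We recall its standard properties.

By Sobolev embedding, $|\langle\Lambda(t,s,x),g\rangle|\leq C\|g\|_{H^d}$. Next, $\|\partial_tu\|_{H^\rho}$ and $\|\partial_t^2u\|_{H^{\rho-1}}$ are at most $C\|g\|_{H^\rho}$. So the data of $u$ at a time $s'>s$ differ from $(0,g)$ by at most $C(s'-s)\|g\|_{H^\rho}$ in $H^\rho\times H^{\rho-1}$. By Proposition \ref{prop:energy}, $S(t,s)$ is then Lipschitz in $(t,s)$ as an operator on $H^\rho$.

Let $V^2:=\sup_{t,x}\|a(t,x)\|$. For real $g$, the density $E=(\partial_tu)^2+a\nabla u\cdot\nabla u+u^2$ and the flux $J=2(\partial_tu)\,a\nabla u$ satisfy $\partial_tE-\operatorname{div}J\leq CE$ and $|J|\leq VE$. Gronwall's lemma for $\int_{|y-x|\leq V(t-\tau)}E(\tau,y)\,dy$ shows that $\Lambda(t,s,x)$ is supported in the ball $|y-x|\leq V(t-s)$.

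We may therefore multiply any smooth function paired with $\Lambda(t,s,x)$ by a translate of one fixed cut-off function, equal to $1$ near the ball $|y-x|\leq VT$. This has three consequences. First, $\caF\Lambda(t,s,x)(\xi)=\langle\Lambda(t,s,x),\e^{-\ii y\cdot\xi}\rangle$ is jointly continuous, also across $s=t$, where it vanishes. Second, uniformly in $(t,s,x)$,
\begin{equation}\label{eq:crude}
  |\langle\Lambda(t,s,x),g\rangle|\leq C|g|_d,\qquad g\in\caC_b^\infty.
\end{equation}
Third, Duhamel's formula
\begin{equation}\label{eq:duhamel}
  w(t,x)=\langle\Lambda(t,\theta,x),\partial_\tau w(\theta)\rangle+\int_\theta^t\langle\Lambda(t,\tau,x),Lw(\tau)\rangle\,d\tau
\end{equation}
needs no decay at infinity. It holds for every $w(\tau,y)$ with $w(\theta)=0$ whose derivatives $\partial_\tau^j\partial_y^\alpha w$, $j\leq2$, are continuous on $[\theta,t]\times\Rd$.

Our other tool is the method of characteristics for
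\[ p(\tau,x,\zeta):=(a(\tau,x)\zeta\cdot\zeta)^{1/2}. \]
A \emph{sign function} is a right-continuous step function $\eps:[0,T]\to\{-1,1\}$ with finitely many jumps. Given $s\in[0,T]$, a unit vector $\omega$ and a sign function $\eps$, let $(X,\Xi)=(X_\eps,\Xi_\eps)(\tau,y)$ be the continuous solution, for $\tau\geq s$, of
\begin{equation}\label{eq:rays}
  \partial_\tau X=\eps\nabla_\zeta p(\tau,X,\Xi),\quad\partial_\tau\Xi=-\eps\nabla_xp(\tau,X,\Xi),\quad(X,\Xi)(s,y)=(y,\omega).
\end{equation}
The next lemma says that the usual construction is uniform in $\eps$, however many jumps it has. Time derivatives at a jump are one-sided.

\begin{lemma}\label{lem:rays}
There is $\bar T\in(0,T]$ such that the following holds for $0\leq s\leq\tau\leq\bar T$, with constants independent of $s$, $\omega$ and $\eps$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The map $X_\eps(\tau,\cdot)$ is a diffeomorphism of $\Rd$; call its inverse $Y_\eps(\tau,\cdot)$. For $j\leq2$ and $j+|\alpha|\geq1$, the derivatives $\partial_\tau^j\partial^\alpha X_\eps$ and $\partial_\tau^j\partial^\alpha Y_\eps$ are bounded by $C_\alpha$. They are continuous between the jumps of $\eps$, and everywhere if $j=0$.
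\item The phase $\phi_\eps:=\omega\cdot Y_\eps$ satisfies $|\nabla\phi_\eps|\geq1/C$ and
\begin{equation}\label{eq:eikonal}
  \partial_\tau\phi_\eps=-\eps\,p(\tau,x,\nabla\phi_\eps).
\end{equation}
\item For every smooth $f$, the function $v=f\circ Y_\eps$ satisfies
\begin{equation}\label{eq:transport}
  \partial_\tau\phi_\eps\,\partial_\tau v=a\nabla\phi_\eps\cdot\nabla v.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $\eps$. Since $|\nabla_\zeta p|\leq C$ and $|\nabla_xp|\leq C|\zeta|$, the solution of \eqref{eq:rays} exists on $[s,T]$, and $\e^{-CT}\leq|\Xi|\leq\e^{CT}$. In this range all $(x,\zeta)$-derivatives of $p$ and $\partial_\tau p$ are bounded and continuous.

A $y$-derivative of $(X,\Xi)$ of order $m\geq1$ solves a linear system with bounded coefficients, whose source is controlled by the derivatives of orders $1,\dots,m-1$. By induction and Gronwall's lemma, all these derivatives are bounded. The sign function enters the bounds only through $|\eps|=1$. The cases $j=1,2$ for $X$ now follow from \eqref{eq:rays} and its time derivative.

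In particular $\|D_yX-\mathrm{Id}\|\leq C(\tau-s)$, and we choose $\bar T$ so that this is at most $1/2$. Then $y\mapsto x+y-X(\tau,y)$ is a contraction for each $x$, so $X(\tau,\cdot)$ is a diffeomorphism with $\|(D_yX)^{-1}\|\leq2$. Differentiating the identities $D_xY=(D_yX)^{-1}\circ Y$ and $\partial_\tau Y=-D_xY\,\big((\partial_\tau X)\circ Y\big)$ completes the proof of (i).

Differentiate Euler's identity $\Xi\cdot\nabla_\zeta p(\tau,X,\Xi)=p(\tau,X,\Xi)$ in $y_l$. The result is $\Xi\cdot\partial_{y_l}[\nabla_\zeta p(\tau,X,\Xi)]=\nabla_xp\cdot\partial_{y_l}X$, which by \eqref{eq:rays} means that $\partial_\tau(\Xi\cdot\partial_{y_l}X)=0$. Hence $\Xi\cdot\partial_{y_l}X=\omega_l$. Comparing this with the $y$-derivatives of $\phi(\tau,X)=\omega\cdot y$, we find $\nabla\phi(\tau,X)=\Xi$, so $|\nabla\phi|\geq\e^{-CT}$.

Finally, $v=f\circ Y$ is constant along the curves $X(\cdot,y)$, whose velocity is $\eps a\Xi/p$. Thus
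\[ \partial_\tau v=-\eps\,\frac{a\nabla\phi\cdot\nabla v}{p(\tau,x,\nabla\phi)}. \]
For $v=\phi$ this is \eqref{eq:eikonal}. Multiplying it by \eqref{eq:eikonal} gives \eqref{eq:transport}.
\end{proof}

\subsection{Decay of the Fourier transform of the fundamental solution}\label{sec:decay}

\begin{proposition}\label{prop:decay}
Let $\bar T$ be as in Lemma \ref{lem:rays}. There is $C_0>0$ such that \eqref{eq:key} holds for all $0\leq s\leq t\leq\bar T$ and $x,\xi\in\Rd$.
\end{proposition}
\begin{proof}
For $|\xi|\leq1$ this follows from \eqref{eq:crude}. So fix $s<t\leq\bar T$, $x$, and $\xi=-\lambda\omega$ with $\lambda\geq1$ and $|\omega|=1$. Write $\Lambda_\tau:=\Lambda(t,\tau,x)$. The constants below depend only on $L$, $T$ and the index $k$.

\smallskip
\noindent{\it First step: A family of test functions.} For integers $k\geq d$ and $\theta\in[s,t]$ put
\[ N_k(\theta):=\sup\Big\{\big|\big\langle\Lambda_\theta,\e^{\ii\lambda\phi_\eps(\theta)}g\big\rangle\big| : \eps\text{ a sign function},\ g\in\caC_b^\infty,\ |g|_k\leq1\Big\}, \]
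and let $\bar N_k:=\sup_\theta N_k(\theta)$. As a supremum of continuous functions, $N_k$ is measurable. Since $\phi_\eps(s,y)=\omega\cdot y$, the choice $g=1$ together with \eqref{eq:crude} and Lemma \ref{lem:rays}(i) gives
\begin{equation}\label{eq:start}
  |\caF\Lambda(t,s,x)(\xi)|\leq\bar N_k\leq\bar N_d\leq C\lambda^d.
\end{equation}

\smallskip
\noindent{\it Second step: Two travelling waves.} Let $k\geq d+2$. Fix $\theta\in[s,t)$, a sign function $\eps$, and $g\in\caC_b^\infty$ with $|g|_k\leq1$. Put
\[ \psi:=\phi_\eps(\theta),\qquad q:=p(\theta,\cdot,\nabla\psi),\qquad v_0:=\frac{g}{2\ii q}. \]
By Lemma \ref{lem:rays}, $q\geq1/C$ and $|v_0|_k\leq C$. Let $\eps_\pm$ be the sign function equal to $\eps$ before $\theta$ and to $\pm1$ from $\theta$ on. For $\theta\leq\tau\leq t$ define
\begin{gather*}
  \phi_\pm:=\phi_{\eps_\pm},\qquad v_\pm(\tau):=v_0\circ X_\eps(\theta)\circ Y_{\eps_\pm}(\tau),\\
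  w:=\lambda^{-1}\big(\e^{\ii\lambda\phi_-}v_--\e^{\ii\lambda\phi_+}v_+\big).
\end{gather*}
The chain rule and Lemma \ref{lem:rays}(i) give
\begin{equation}\label{eq:amplitudes}
  |\partial_\tau^jv_\pm(\tau)|_{k-j}\leq C,\qquad j=0,1,2.
\end{equation}
In particular $|w|\leq C/\lambda$. At time $\theta$ we have $\phi_\pm=\psi$, $v_\pm=v_0$ and, by \eqref{eq:eikonal}, $\partial_\tau\phi_\pm=\mp q$. Therefore
\begin{equation}\label{eq:wdata}
  w(\theta)=0,\qquad\partial_\tau w(\theta)=\e^{\ii\lambda\psi}\big(g+\lambda^{-1}h\big),\qquad|h|_{k-2}\leq C,
\end{equation}
where $h:=\partial_\tau(v_--v_+)(\theta)$. For any $\phi$ and $v$, the product rule yields
\begin{align*}
  \e^{-\ii\lambda\phi}L(\e^{\ii\lambda\phi}v)={}&-\lambda^2\big[(\partial_\tau\phi)^2-a\nabla\phi\cdot\nabla\phi\big]v+2\ii\lambda\big[\partial_\tau\phi\,\partial_\tau v-a\nabla\phi\cdot\nabla v\big]\\
  &+\ii\lambda v\,(L+c)\phi+Lv.
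\end{align*}
For $(\phi,v)=(\phi_\pm,v_\pm)$ both square brackets vanish, by \eqref{eq:eikonal} and \eqref{eq:transport}. With $g_\pm:=\mp\ii v_\pm(L+c)\phi_\pm$ and $h_\pm:=\mp Lv_\pm$ we obtain
\begin{equation}\label{eq:Lw}
  Lw=\sum_\pm\e^{\ii\lambda\phi_\pm}\big(g_\pm+\lambda^{-1}h_\pm\big),\qquad|g_\pm(\tau)|_k+|h_\pm(\tau)|_{k-2}\leq C.
\end{equation}
The bounds follow from \eqref{eq:amplitudes} and Lemma \ref{lem:rays}(i), since $L+c$ has no term of order zero. It is essential that $g_\pm$ contains no derivative of $v_\pm$.

\smallskip
\noindent{\it Third step: Gronwall's lemma.} Insert \eqref{eq:wdata} and \eqref{eq:Lw} into \eqref{eq:duhamel}:
\begin{align*}
  \langle\Lambda_\theta,\e^{\ii\lambda\psi}g\rangle={}&w(t,x)-\lambda^{-1}\langle\Lambda_\theta,\e^{\ii\lambda\psi}h\rangle\\
  &-\sum_\pm\int_\theta^t\big\langle\Lambda_\tau,\e^{\ii\lambda\phi_\pm(\tau)}\big(g_\pm(\tau)+\lambda^{-1}h_\pm(\tau)\big)\big\rangle\,d\tau.
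\end{align*}
Because $\eps_\pm$ are again sign functions, every pairing on the right is of the type measured by $N_k$ or $N_{k-2}$. Taking the supremum over $\eps$ and $g$, we get
\[ N_k(\theta)\leq\frac C\lambda\big(1+\bar N_{k-2}\big)+C\int_\theta^tN_k(\tau)\,d\tau. \]
This also holds at $\theta=t$, where $N_k$ vanishes. By \eqref{eq:start} the function $N_k$ is bounded, so Gronwall's lemma applies and gives
\[ \bar N_k\leq C\lambda^{-1}\big(1+\bar N_{k-2}\big),\qquad k\geq d+2. \]
Starting from $\bar N_d\leq C\lambda^d$, we find successively $\bar N_{d+2j}\leq C\lambda^{d-j}$ for $j=1,\dots,d+1$. Hence $|\caF\Lambda(t,s,x)(\xi)|\leq\bar N_{3d+2}\leq C\lambda^{-1}$.
\end{proof}

\begin{remark}\label{rem:signs}
In classical geometric optics the term $v\,(L+c)\phi$ is included in the transport equation, and two phases suffice. Under \eqref{eq:hyp}, however, $(L+c)\phi$ is merely continuous in time. The resulting amplitude need not have two time derivatives, and the expansion cannot be continued. We keep this term as a source instead. A source emits waves in both directions at every time, which is why all sign functions are admitted.
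\end{remark}

\subsection{Existence of random-field solutions}\label{sec:main}
We can now prove the theorem of \cite[Section 3.3]{AS}. There the spectral measure is required to satisfy $\sup_\eta\int\langle\xi+\eta\rangle^{-2}\mu(d\xi)<\infty$. This implies \eqref{eq:dalang}, and by Lemma \ref{lem:shift} the two conditions are in fact equivalent.

\begin{theorem}[Ascanelli--S\"u\ss]\label{thm:main}
Let the operator \eqref{eq:L} satisfy \eqref{eq:hyp}, and let $u_0\in H^r(\Rd)$ and $u_1\in H^{r-1}(\Rd)$ with $2r>d$. Assume \eqref{eq:dalang} and \eqref{eq:data}. Then there is $\bar T\in(0,T]$ such that Assumption \ref{ass} holds with time horizon $\bar T$, and \eqref{eq:mild} defines a random-field solution of \eqref{eq:SPDE} on $[0,\bar T]\times\Rd$. Moreover,
\[ \sup_{(t,x)\in[0,\bar T]\times\Rd}\E\big[|u(t,x)|^2\big]<\infty. \]
\end{theorem}
\begin{proof}
Take $\bar T$ from Lemma \ref{lem:rays}. By Section \ref{sec:tools}, $\Lambda(t,s,x)$ is real and has compact support, so it lies in $\caS_r'$, and $\caF\Lambda$ is jointly continuous. Proposition \ref{prop:decay} gives \eqref{eq:key}. Theorem \ref{thm:integration}, with $\bar T$ in place of $T$, now yields (A1)--(A4), the existence of both integrals in \eqref{eq:mild}, and their uniform bounds. Finally, $I_0\in\caC([0,T];H^r)$ by Proposition \ref{prop:energy}. Since $2r>d$, the function $I_0$ is bounded and continuous, which gives (A5).
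\end{proof}

\begin{remark}
In \cite{AS} the theorem is phrased in terms of the kernel of the operator $T_2$ in the formula $u(t)=T_0(t)u_0+T_1(t)u_1+\int_0^tT_2(t,s)f(s)\,ds$ for the solution of $Lu=f$. By the uniqueness in Proposition \ref{prop:energy}, $T_2=S$ and $T_0u_0+T_1u_1=I_0$. So the kernel and the random field are the same as ours. A representation of $S$ by Fourier integral operators is neither used nor proved here.
\end{remark}

\begin{example}[The wave equation]
Let $L=\partial_t^2-\Delta$. Then $X_\eps(\tau,y)=y+\omega\int_s^\tau\eps$, so we can take $\bar T=T$. For $\theta=s$ and $g=1$, the errors $h$, $g_\pm$ and $h_\pm$ in the second step vanish. Formula \eqref{eq:duhamel} then reduces to the familiar identity
\[ \caF\Lambda(t,s,x)(\xi)=w(t,x)=\e^{-\ii x\cdot\xi}\,\frac{\sin((t-s)|\xi|)}{|\xi|}. \]
This example also shows why we separated low and high frequencies when checking (A2). For $s<s'<t$, the function $\lambda\mapsto\sin((t-s)\lambda)-\sin((t-s')\lambda)$ has mean square $1$. Hence $\sup_\xi\langle\xi\rangle|G_s(\xi)-G_{s'}(\xi)|\geq1$, however close $s$ and $s'$ are. Thus $\langle\xi\rangle G_s(\xi)$ is not continuous in $s$ uniformly in $\xi$. The verification of (A2) in the arXiv version of \cite{AS} appeals to such uniform continuity, and Lemma \ref{lem:shift} makes it unnecessary.
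\end{example}

\end{document}
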